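\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dif}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}

\numberwithin{equation}{section}

\title[A short proof of density for Sobolev maps into manifolds]{A short proof of the density of smooth maps in $W^{s,p}$ for $\ell$ simply connected targets and $s \ge 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(s \ge 1\) and \(1 \le p < \infty\).
Bousquet, Ponce and Van Schaftingen showed that smooth maps are strongly dense in \(W^{s,p}(Q^m; N^n)\) if the compact manifold \(N^n\) is \(\floor{sp}\) simply connected.
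We give a short proof of this theorem, which also yields its counterpart for weak density.
Almost retractions onto \(N^n\) are obtained by rounding coordinates, and their compositions with a Sobolev map are estimated by Jensen's inequality on segments.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the approximation of Sobolev maps under a manifold constraint.
Throughout, \(N^n \subset \R^\nu\) is a smooth compact submanifold without boundary, \(Q^m = (0,1)^m\), \(1 \le p < +\infty\), and \(s = k + \sigma \ge 1\) with \(k \in \N_*\) and \(0 \le \sigma < 1\).
To a map \(v \in W^{k,p}(Q^m; \R^\nu)\) we associate a function on \(Q^m \times Q^m\),
\[
Ev(x,y) = \sum_{j=0}^k \abs{D^j v(x)}^p + \frac{\abs{D^k v(x) - D^k v(y)}^p}{\abs{x-y}^{m+\sigma p}},
\]
where the last term is omitted if \(\sigma = 0\).
The space \(W^{s,p}(Q^m; \R^\nu)\) consists of those \(v\) for which \(Ev\) is integrable, and its usual norm is equivalent to
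\[
\norm{v}_{W^{s,p}} = \biggl(\int_{Q^m \times Q^m} Ev\biggr)^{1/p}.
\]
Its elements with values in \(N^n\) almost everywhere form the class \(W^{s,p}(Q^m; N^n)\).

The \emph{strong density} problem asks whether this class is the closure of \(C^\infty(\overline Q^m; N^n)\).
For \(sp < m\), this holds exactly when \(\pi_{\floor{sp}}(N^n)\) is trivial.
The sufficiency of the condition is due to Bethuel~\cite{Bethuel} for \(s = 1\) (see also \cite{HangLin}), to Bousquet, Ponce and Van Schaftingen~\cite{BPVS2015} for the other integers, and to Detaille~\cite{Detaille2023} for non-integer \(s > 1\).
These proofs require elaborate constructions in the domain.

Haj\l asz~\cite{Hajlasz} found a much easier route for \(s = 1\) under a stronger assumption.
One says that \(N^n\) is \emph{\(\ell\) simply connected} if \(\pi_j(N^n)\) is trivial for every \(j \in \{0, \dots, \ell\}\).
Bousquet, Ponce and Van Schaftingen extended his result as follows \cite[Theorem~4]{BPVS}:

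\begin{theorem}\label{thmStrong}
If \(s \ge 1\) and \(N^n\) is \(\floor{sp}\) simply connected, then every map in \(W^{s,p}(Q^m; N^n)\) is the limit in \(W^{s,p}\) of a sequence in \(C^\infty(\overline Q^m; N^n)\).
\end{theorem}

Our purpose is to give a short proof of this theorem.
The restriction \(sp < m\) made in \cite{BPVS} will play no role.

We keep the scheme of Haj\l asz.
The map \(u\) is composed with \emph{almost retractions} \(\eta : \R^\nu \to N^n\), which fix most points of \(N^n\), and a good one is selected by averaging in the manner of Federer and Fleming~\cite{FedererFleming}.
From \cite{BPVS} we also take the idea of integrating a pointwise bound over the set where \(\eta \circ u \ne u\).
Nearly all the work in \cite{BPVS} goes into two tools, and we replace both.

The \emph{geometric tool} (Proposition~\ref{propGeometric}) produces all the almost retractions from one formula, \(\eta_a(\xi) = G(\xi, \Phi_a(\xi))\).
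Here \(G\) is a fixed smooth map, and \(\Phi_a\) rounds each coordinate by a smooth staircase whose jumps are positioned by \(a\).
This takes the place of the cubication of \(N^n\), the singular homotopy off a dual skeleton, and the quantitative gluing and smoothing in \cite[Section~2.1]{BPVS}.
The averaging becomes a finite count, with no need to translate and then correct by a diffeomorphism.

The \emph{analytic tool} (Proposition~\ref{propAnalytic}) dominates \(E(f \circ u_i)\) by one integrable function along a smooth approximation \((u_i)\) of \(u\).
It rests on Jensen's inequality, instead of the Hardy, Hedberg, maximal function and product estimates in \cite[Section~2.2]{BPVS}.
The same bound gives the convergence of \(f \circ u_i\), for which \cite{BPVS} invokes the composition theorem of Brezis and Mironescu \cite{BM2001, MazyaShaposhnikova}.

\medskip

The \emph{weak density} problem asks only for a bounded sequence converging in measure.
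Our argument also recovers \cite[Theorems~6 and~7]{BPVS}, which go back to \cite{Hajlasz} for \(s = 1\):

\begin{theorem}\label{thmWeak}
Assume that \(s \ge 1\), that \(sp \in \N\) and that \(N^n\) is \(sp-1\) simply connected.
For every \(u \in W^{s,p}(Q^m; N^n)\) there are maps \(u_i \in C^\infty(\overline Q^m; N^n)\) such that \(D^j u_i \to D^j u\) in measure for \(0 \le j \le k\) and
\[
\norm{u_i}_{W^{s,p}} \le C \bigl(1 + \norm{u}_{W^{s,p}}\bigr).
\]
\end{theorem}

We fix a closed ball \(B \subset \R^\nu\) containing \(N^n\).
The letter \(C\) denotes constants that depend only on \(s\), \(p\), \(m\), \(\ell\), \(N^n\) and \(B\).
Besides two textbook properties of cell complexes, recalled where they are needed, we use three standard facts, all of which are also used in \cite{BPVS}.

\begin{enumerate}[(A)]
\item Every \(W^{s,p}\) map from \(Q^m\) into \(B\) is a limit in \(W^{s,p}\) of maps in \(C^\infty(\overline Q^m; B)\). (Dilate about the center of the cube, then convolve with a nonnegative kernel.)
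\item The derivatives of order at most \(k\) of a \(W^{k,p}\) map \(v\) vanish almost everywhere on \(\{v = 0\}\). (Iterate \cite[Lemma~7.7]{GT}.)
\item The Gagliardo--Nirenberg inequality \cite[Theorem~1]{BM2018}: for every bounded \(v \in W^{s,p}(Q^m; \R^\nu)\) and every \(j \in \{1, \dots, k\}\),
\[
\int_{Q^m} \abs{D^j v}^{sp/j} \le C \norm{v}_{L^\infty}^{(s/j - 1)p} \norm{v}_{W^{s,p}}^p.
\]
The case \(p = 1\) is included, and the case \(j = s\) is trivial.
\end{enumerate}

\section{Main tools}

\subsection{Geometric tool}

We construct a finite family of maps into \(N^n\) such that each point of \(N^n\) is moved by only a small proportion of them.

\begin{proposition}\label{propGeometric}
Let \(N^n\) be \(\ell\) simply connected, let \(M \in \N_*\) and let \(A = \{0, \dots, M-1\}^\nu\).
There are smooth maps \(\eta_a : \R^\nu \to N^n\), indexed by \(a \in A\), such that
\begin{enumerate}[\((i)\)]
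\item for every \(\xi \in N^n\), the proportion of indices \(a \in A\) with \(\eta_a(\xi) \ne \xi\) is at most \(2^\nu M^{-\ell-1}\),
\item \(\abs{D^j \eta_a} \le C M^j\) in \(B\), for every \(a \in A\) and \(j \in \{0, \dots, k+1\}\).
\end{enumerate}
\end{proposition}

As is customary for the singular retraction of Hardt and Lin~\cite{HardtLin} (see \cite[Section~2]{Detaille2024}), we subdivide the ambient space.
By a \emph{\(\delta\) cube} we mean a set \(\delta(q + [0,1]^\nu)\) with \(q \in \Z^\nu\).
Topology enters only through the next lemma, which does not involve \(M\).

\begin{lemma}\label{lemG}
If \(N^n\) is \(\ell\) simply connected, then there are \(\delta > 0\) and a smooth map \(G : \R^\nu \times \R^\nu \to N^n\) with the following property.
Whenever \(\xi \in N^n\) and \(\zeta \in \R^\nu\) lie in a common \(\delta\) cube and at most \(\ell\) coordinates of \(\zeta\) are outside \(\delta\Z\), we have \(G(\xi, \zeta) = \xi\).
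\end{lemma}

\begin{proof}
Take \(\iota > 0\) such that the nearest point projection \(\Pi\) onto \(N^n\) is smooth on the open neighborhood \(N^n + B^\nu_{4\iota}\).
Let \(\delta = \iota/\sqrt{\nu}\), so that \(\delta\) cubes have diameter \(\iota\).
Let \(T\) be the union of the faces of dimension at most \(\ell\) of the \(\delta\) cubes that meet \(N^n\).

A continuous map from a cell complex of dimension at most \(\ell\) into an \(\ell\) simply connected space is homotopic to a constant \cite[Lemma~4.6]{Hatcher}; this applies to \(\Pi|_T\).
As \(T\) is a subcomplex of the grid, the pair \((\R^\nu, T)\) has the homotopy extension property \cite[Proposition~0.16]{Hatcher}.
Hence \(\Pi|_T\), like a constant, extends to a continuous map from \(\R^\nu\) to \(N^n\).
We approximate this extension uniformly within \(\iota/2\) by a smooth map into \(\R^\nu\) and compose with \(\Pi\).
This gives a smooth map \(g : \R^\nu \to N^n\) with \(\abs{g - \Pi} \le \iota\) on \(T\).

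Choose a smooth map \(\psi : \R^\nu \to B^\nu_{4\iota}\) equal to the identity on \(\overline B{}^\nu_{3\iota}\), and set
\[
G(\xi, \zeta) = \Pi\bigl(g(\zeta) + \psi(\xi - g(\zeta))\bigr).
\]
If \(\xi\) and \(\zeta\) are as in the statement, then \(\zeta \in T\) and
\[
\abs{\xi - g(\zeta)} \le \abs{\xi - \zeta} + \abs{\zeta - \Pi(\zeta)} + \abs{\Pi(\zeta) - g(\zeta)} \le 3\iota.
\]
Therefore \(G(\xi, \zeta) = \Pi(\xi) = \xi\).
\end{proof}

We now obtain \(\zeta\) from \(\xi\) by rounding each coordinate at its own threshold.
This is a smooth form of the randomized rounding used in integer programming~\cite{RaghavanThompson}.

\begin{proof}[Proof of Proposition~\ref{propGeometric}]
Fix a smooth function \(\theta : \R \to [0,1]\) equal to \(0\) on \((-\infty, \frac13]\) and to \(1\) on \([\frac23, +\infty)\).
For \(b \in \{0, \dots, M-1\}\), define the staircase \(\rho_b : \R \to \R\) by
\[
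\rho_b\bigl(\delta(q + t)\bigr) = \delta\bigl(q + \theta(Mt - b)\bigr)
\qquad \text{for \(q \in \Z\) and \(0 \le t < 1\).}
\]
It is constant near each point of \(\delta\Z\), hence smooth, and it maps each interval \([\delta q, \delta(q+1)]\) into itself.
Set
\[
\Phi_a(\xi) = \bigl(\rho_{a_1}(\xi_1), \dots, \rho_{a_\nu}(\xi_\nu)\bigr)
\qquad \text{and} \qquad
\eta_a(\xi) = G\bigl(\xi, \Phi_a(\xi)\bigr).
\]
The points \(\xi\) and \(\Phi_a(\xi)\) lie in a common \(\delta\) cube.
In particular, for \(\xi \in B\) the pair \((\xi, \Phi_a(\xi))\) stays in a fixed compact set.
Since \(\abs{D^j \Phi_a} \le C M^j\) for \(1 \le j \le k+1\), the chain rule gives \((ii)\).

Let \(\xi \in N^n\).
For each \(i\), there is at most one value of \(b\) for which \(\rho_b(\xi_i) \notin \delta\Z\), because \(0 < Mt - b < 1\) has at most one integer solution.
By Lemma~\ref{lemG}, if \(\eta_a(\xi) \ne \xi\), then at least \(\ell+1\) of the entries \(a_i\) take their exceptional value.
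The proportion of such \(a\) is at most \(\binom{\nu}{\ell+1} M^{-\ell-1}\), which proves \((i)\).
\end{proof}

\subsection{Analytic tool}

Given \(M \ge 1\), we study composition with smooth maps \(f : \R^\nu \to \R^\nu\) such that
\begin{equation}\label{eqf}
\abs{D^j f} \le M^j \quad \text{in \(B\), for every \(j \in \{0, \dots, k+1\}\).}
\end{equation}

\begin{proposition}\label{propAnalytic}
Let \(u \in W^{s,p}(Q^m; \R^\nu)\) take its values in \(B\), and let \(M \ge 1\).
There are maps \(u_i \in C^\infty(\overline Q^m; B)\) converging to \(u\) in \(W^{s,p}\) and a measurable function \(H \ge 0\) with
\[
\int_{Q^m \times Q^m} H \le C M^{sp} \bigl(1 + \norm{u}_{W^{s,p}}^p\bigr)
\]
such that, for every \(f\) satisfying \eqref{eqf},
\begin{enumerate}[\((i)\)]
\item \(f \circ u_i\) converges to \(f \circ u\) in \(W^{s,p}\),
\item \(E(f \circ u) \le H\) almost everywhere.
\end{enumerate}
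\end{proposition}

Like Maz'ya and Shaposhnikova~\cite{MazyaShaposhnikova}, we bound an increment by a derivative at short distances and by the triangle inequality at long distances.
The point is that the minimum of the two bounds is comparable to a convex function.
For \(r, \tau \ge 0\), let
\[
\Psi_r(\tau) = \int_0^\tau \min\{1, r \lambda^{1/k}\} \dif\lambda.
\]
The integrand is nonnegative, nondecreasing and concave.
Thus \(\Psi_r\) is nondecreasing and convex, and
\begin{equation}\label{eqPsi}
\tfrac12\, \tau \min\{1, r\tau^{1/k}\} \le \Psi_r(\tau) \le \tau \min\{1, r\tau^{1/k}\}.
\end{equation}
If \(0 < \sigma < 1\), the upper bound and a dilation of the variable \(h\) give
\begin{equation}\label{eqScaling}
\int_{\R^m} \frac{\Psi_{\abs{h}}(\tau)^p}{\abs{h}^{m+\sigma p}} \dif h
\le \tau^{p + \sigma p/k} \int_{\R^m} \frac{\min\{1, \abs{h}\}^p}{\abs{h}^{m+\sigma p}} \dif h
= C \tau^{sp/k}.
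\end{equation}
We denote by \(\mu\) the probability measure on \([0,1]\) defined by
\[
\int \varphi \dif\mu = \frac13 \biggl(\varphi(0) + \varphi(1) + \int_0^1 \varphi(t) \dif t\biggr).
\]

\begin{lemma}\label{lemPointwise}
Let \(v \in C^\infty(\overline Q^m; B)\) and \(w_v = 1 + \sum_{j=1}^k \abs{D^j v}^{k/j}\).
If \(f\) satisfies \eqref{eqf}, then \(\abs{D^j(f \circ v)} \le C M^k w_v\) for \(0 \le j \le k\), and for every \(x, y \in Q^m\),
\begin{multline*}
\abs{D^k(f \circ v)(x) - D^k(f \circ v)(y)}\\
\le C M \abs{D^k v(x) - D^k v(y)}
+ C \int \Psi_{\abs{x-y}}\bigl(M^k w_v(x + t(y-x))\bigr) \dif\mu(t).
\end{multline*}
\end{lemma}

\begin{proof}
For \(1 \le j \le k\), the chain rule writes each component of \(D^j(f \circ v)\) as a sum of at most \(C\) products.
The factors of such a product are components of
\[
(D^q f) \circ v, \ D^{j_1} v, \ \dots, \ D^{j_q} v,
\qquad \text{where \(j_1, \dots, j_q \ge 1\) and \(j_1 + \dots + j_q = j\).}
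\]
Each product is bounded by \(M^q w_v^{j/k} \le M^k w_v\).
Since also \(\abs{f \circ v} \le 1\), the first assertion follows.

Given \(x, y \in Q^m\), set
\[
r = \abs{x - y}, \qquad
\tau = \int w_v(x + t(y-x)) \dif\mu(t), \qquad
L = (3\tau)^{1/k}.
\]
For \(1 \le j \le k\), we have \(\abs{D^j v} \le L^j\) at \(x\) and at \(y\), and by H\"older's inequality,
\[
\abs{D^{j-1} v(x) - D^{j-1} v(y)} \le r \int_0^1 w_v(x + t(y-x))^{j/k} \dif t \le r L^j.
\]

Consider a product occurring in \(D^k(f \circ v)\).
At \(x\) and at \(y\), its factors are bounded respectively by \(M^q, L^{j_1}, \dots, L^{j_q}\), and these bounds multiply to at most \((ML)^k\).
Between \(x\) and \(y\), the first factor changes by at most \(M^{q+1} rL\), and a component of \(D^j v\) with \(j < k\) changes by at most \(rL^{j+1}\).
Each of these factors therefore changes by at most \(2\min\{1, rML\}\) times its bound.
A component of \(D^k v\) occurs only when \(q = 1\), and the other factor is then bounded by \(M\).
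Replacing \(x\) by \(y\) in one factor at a time, we get
\begin{multline*}
\abs{D^k(f \circ v)(x) - D^k(f \circ v)(y)}\\
\le C M \abs{D^k v(x) - D^k v(y)} + C (ML)^k \min\{1, rML\}.
\end{multline*}
Since \((ML)^k = 3M^k \tau\), the last term is at most \(C \Psi_r(M^k \tau)\) by \eqref{eqPsi}.
Jensen's inequality for \(\Psi_r\) and \(\mu\) finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propAnalytic}]
By (A), we may choose \(u_i \in C^\infty(\overline Q^m; B)\) with \(\norm{u_i - u}_{W^{s,p}} \le 2^{-i}\).
Then \(D^j u_i \to D^j u\) almost everywhere for \(0 \le j \le k\).
The Borel functions \(w = \sup_i w_{u_i}\) and \(F = \sup_i Eu_i\) satisfy
\begin{gather*}
w^{sp/k} \le C + C \sum_{j=1}^k \Bigl(\abs{D^j u}^{sp/j} + \sum_i \abs{D^j(u_i - u)}^{sp/j}\Bigr),\\
F \le 2^p \Bigl(Eu + \sum_i E(u_i - u)\Bigr).
\end{gather*}
Applying (C) to \(u\) and to each \(u_i - u\), we obtain
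\begin{equation}\label{eqwF}
\int_{Q^m} w^{sp/k} + \int_{Q^m \times Q^m} F \le C \bigl(1 + \norm{u}_{W^{s,p}}^p\bigr).
\end{equation}

By Lemma~\ref{lemPointwise} and H\"older's inequality, \(E(f \circ u_i) \le H\) for every \(i\) and every \(f\) satisfying \eqref{eqf}, where
\begin{multline*}
H(x,y) = C M^{kp} w(x)^p + C M^p F(x,y)\\
+ C \int \frac{\Psi_{\abs{x-y}}\bigl(M^k w(x + t(y-x))\bigr)^p}{\abs{x-y}^{m+\sigma p}} \dif\mu(t),
\end{multline*}
and the last term is omitted if \(\sigma = 0\).
For fixed \(t \in [0,1]\), the linear change of variables \((z,h) = (x + t(y-x), y - x)\) has determinant \(1\) and sends \(Q^m \times Q^m\) into \(Q^m \times \R^m\).
By Tonelli's theorem and \eqref{eqScaling}, the integral of the last term is thus at most
\[
C \int_{Q^m} \int_{\R^m} \frac{\Psi_{\abs{h}}\bigl(M^k w(z)\bigr)^p}{\abs{h}^{m+\sigma p}} \dif h \dif z
\le C M^{sp} \int_{Q^m} w^{sp/k}.
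\]
Since \(w \ge 1\) and \(1 \le k \le s\), the bound on the integral of \(H\) follows from \eqref{eqwF}.

For \(0 \le j \le k\), the sequence \(D^j(f \circ u_i)\) converges almost everywhere by the chain rule, and it is dominated by \(C M^k w \in L^p(Q^m)\).
It therefore converges in \(L^p\), and its limit is the weak derivative \(D^j(f \circ u)\).
Letting \(i \to \infty\) in \(E(f \circ u_i) \le H\) gives \((ii)\).
Finally, \(E(f \circ u_i - f \circ u)\) is bounded by \(2^p H\) and tends to zero almost everywhere, so \((i)\) holds by dominated convergence.
\end{proof}

\section{Strong density}

Both theorems come from the following estimate, obtained by averaging over the positions of the jumps.

\begin{lemma}\label{lemAverage}
Let \(N^n\) be \(\ell\) simply connected and let \(u \in W^{s,p}(Q^m; N^n)\).
For every \(M \in \N_*\), the closure of \(C^\infty(\overline Q^m; N^n)\) in \(W^{s,p}\) contains a map \(v_M\) such that
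\[
\norm{v_M - u}_{W^{s,p}}^p \le C M^{sp - \ell - 1} \bigl(1 + \norm{u}_{W^{s,p}}^p\bigr)
\quad \text{and} \quad
\abs{\{v_M \ne u\}} \le C M^{-\ell-1}.
\]
\end{lemma}

\begin{proof}
Take \((\eta_a)_{a \in A}\) from Proposition~\ref{propGeometric}, and \((u_i)\) and \(H\) from Proposition~\ref{propAnalytic}.
The maps \(\eta_a - \mathrm{id}\) satisfy \eqref{eqf} after division by a constant \(C\).
Hence the maps \(\eta_a \circ u_i\), which belong to \(C^\infty(\overline Q^m; N^n)\), converge to \(\eta_a \circ u\) in \(W^{s,p}\), and \(E(\eta_a \circ u - u) \le C H\).

Let \(\chi_a\) be the characteristic function of \(\{\eta_a \circ u \ne u\}\).
By (B), \(E(\eta_a \circ u - u)\) vanishes at almost every \((x,y)\) such that \(\chi_a(x) = \chi_a(y) = 0\).
Thus, almost everywhere,
\[
E(\eta_a \circ u - u)(x,y) \le C \bigl(\chi_a(x) + \chi_a(y)\bigr) H(x,y).
\]
Whenever \(u(x) \in N^n\), the mean of \(\chi_a(x)\) over \(a \in A\) is at most \(2^\nu M^{-\ell-1}\).
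Taking the mean over \(a\) and integrating, we find
\begin{gather*}
\frac{1}{M^\nu} \sum_{a \in A} \norm{\eta_a \circ u - u}_{W^{s,p}}^p
\le C M^{sp-\ell-1} \bigl(1 + \norm{u}_{W^{s,p}}^p\bigr),\\
\frac{1}{M^\nu} \sum_{a \in A} \abs{\{\eta_a \circ u \ne u\}} \le 2^\nu M^{-\ell-1}.
\end{gather*}
In each sum, at most one third of the terms exceed three times the mean.
We pick an index \(a\) for which this happens in neither sum, and set \(v_M = \eta_a \circ u\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmStrong}]
Apply Lemma~\ref{lemAverage} with \(\ell = \floor{sp}\).
Since \(sp < \ell + 1\), the maps \(v_M\) converge to \(u\) in \(W^{s,p}\) as \(M \to \infty\).
They lie in the closure of \(C^\infty(\overline Q^m; N^n)\), and hence so does \(u\).
\end{proof}

\section{Weak density}

Here the first power of \(M\) in Lemma~\ref{lemAverage} has exponent zero.

\begin{proof}[Proof of Theorem~\ref{thmWeak}]
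Apply Lemma~\ref{lemAverage} with \(\ell = sp - 1\), and choose maps \(u_M \in C^\infty(\overline Q^m; N^n)\) with \(\norm{u_M - v_M}_{W^{s,p}} \le 1/M\).
The first estimate of the lemma gives
\[
\norm{u_M}_{W^{s,p}} \le C\bigl(1 + \norm{u}_{W^{s,p}}\bigr).
\]
Let \(0 \le j \le k\).
By the second estimate and (B), \(D^j v_M = D^j u\) outside a set of measure at most \(C M^{-sp}\).
As \(D^j u_M - D^j v_M \to 0\) in \(L^p\), we conclude that \(D^j u_M \to D^j u\) in measure.
\end{proof}

\end{document}
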